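\documentclass{amsart}

\usepackage{amssymb}
\usepackage[unicode]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{headline}{Corollary \ref{cor:singleton}}

\newcommand{\Tleq}{\leq_{\mathrm T}}
\newcommand{\nTleq}{\nleq_{\mathrm T}}
\newcommand{\Teq}{\equiv_{\mathrm T}}
\newcommand{\zj}[1]{\mathbf{0}^{(#1)}}
\newcommand{\cat}{{}^{\smallfrown}}
\newcommand{\res}{{\upharpoonright}}
\newcommand{\conv}{{\downarrow}}
\newcommand{\baire}{\omega^{\omega}}
\newcommand{\strs}{\omega^{<\omega}}

\title[Minimal Arithmetic Singletons Without Priority]{A \texorpdfstring{$\Pi^0_2$}{Pi-0-2} Singleton of Minimal Arithmetic Degree Without Priority}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{computability theory, arithmetic degrees, minimal degree, singleton, jump inversion}
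\subjclass[2020]{Primary 03D28, 03D30; Secondary 03D60}

\begin{document}

\begin{abstract}
Gerdes showed that a $\Pi^0_2$ singleton can have minimal arithmetic degree. He derived this from a theorem that converts any tree computable in $\zj{\alpha}$ into a computable tree whose paths satisfy a minimality condition at every level below $\alpha$. His proof rests on a priority construction on a tree of strategies. This paper gives a short proof of the full theorem with no priority argument. A finite extension construction inverts a single jump in such a way that the jumps converge along the successors of each node, and minimality then follows from K\"onig's lemma. Along the way, we give a brief treatment of limit ordinals that needs no fundamental sequences.
\end{abstract}

\maketitle

\section{Introduction}

Among the arithmetic degrees, minimality and implicit definability seem to pull in opposite directions. The usual construction of a minimal arithmetic degree uses perfect binary trees \cite{Sacks71}, and it yields a set that defines no fast growing function. A non-arithmetic $\Pi^0_2$ singleton, on the other hand, always computes a function that no arithmetic function dominates. While studying the question of whether an $\omega$-REA set can be arithmetically minimal, Gerdes \cite{Gerdes} showed that the two properties are nevertheless compatible.

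\begin{headline}
Some $\Pi^0_2$ singleton has minimal arithmetic degree.
\end{headline}

This is a special case of his main theorem \cite[Theorem 4.2]{Gerdes}, which applies to every computable limit ordinal $\alpha$ and every tree computable in $\zj{\alpha}$. It appears below as Theorem \ref{thm:main}, and our purpose is to give a simpler proof of it.

The framework is Harrington's method \cite{Harrington} of pulling a tree down through the jump hierarchy by means of the recursion theorem. Simpson \cite{Simpson} carried this out for $\alpha=\omega$ without priority, by combining Friedberg's jump inversion \cite{Friedberg57} with the insertion of Skolem witnesses. Harrington and Gerdes \cite{HG} have since given an account for all $\alpha$. Neither of those theorems includes minimality. To obtain it, Gerdes inverts two jumps at a time, using a priority construction that makes Turing functionals injective on a tree. He also shows that a single jump cannot do this on an infinitely branching tree \cite[Proposition 6.1]{Gerdes}.

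We return to Simpson's single jumps and ask for less than injectivity. It is enough that the relevant fibres of each functional be effectively compact, and this can be arranged by choosing extensions greedily. For a singleton nothing more is needed. For a general tree, we place sibling branches far apart, which forces the compact fibres to be discrete. Odd and even levels are handled alike.

Several other ingredients are borrowed. The greedy choice uses the $e$-states of Friedberg's maximal set construction \cite{Friedberg58}, here with an oracle in place of movable markers, and $e$-splittings are due to Spector \cite{Spector}. Making values converge along the successors of a node is familiar from Miller's rational perfect set forcing \cite{Miller}. The fact that a $\Pi^0_1$ function singleton is computable from any majorant is classical, and is emphasized in \cite{Gerdes}. What is new is the way these are combined in Proposition \ref{prop:step} and Lemma \ref{lem:fibre}. Beyond textbook computability theory, everything we use is proved below.

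\section{Background}

Most of our notation is standard. Note, however, the extra clause in the definition of an f-tree and the function $m$ of Section \ref{ssec:ordinals}.

\subsection{Computations, Strings and Genericity}

Strings are elements of $\strs$. We write $\subseteq$ for extension, $|\sigma|$ for length and $\sigma\cat j$ for $\sigma$ followed by the entry $j$. Two incompatible strings or functions \emph{branch at} their longest common initial segment. We use a computable pairing bijection with $\langle n,x\rangle\geq n$.

We write $\Phi_e(\rho\oplus X;x)\conv$ if the computation halts while consulting only $X$ and the entries of $\rho$. The use of a computation is the least number exceeding all its queries. With $X$ understood, $\rho$ and $\rho'$ \emph{$e$-split} if $\Phi_e(\rho\oplus X;x)$ and $\Phi_e(\rho'\oplus X;x)$ converge to different values for some $x$.

Let $W_0,W_1,\dots$ effectively list the sets of strings that are r.e.\ in $X$ and closed under extension. A function $G\in\baire$ \emph{meets} $W_i$ if one of its initial segments lies in $W_i$. A string \emph{decides} $W_i$ if it lies in $W_i$ or has no extension in $W_i$. We call $G$ \emph{$1$-generic over $X$} if each $W_i$ is decided by an initial segment of $G$, and in that case $G\nTleq X$. Every set r.e.\ in $G\oplus X$ has the form $\{x: G\text{ meets }W_{i(x)}\}$, where the computable function $i$ depends only on the r.e.\ index.

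\subsection{Trees}

A tree is a set of strings closed under initial segments, and $[S]$ is the set of paths through $S$. An \emph{f-tree} on a tree $S$ is a map $H\colon S\to\strs$ such that
\[
H(\sigma\cat j)\supseteq H(\sigma)\cat h_\sigma(j)\qquad\text{whenever }\sigma\cat j\in S,
\]
where each $h_\sigma$ is strictly increasing and $h_\sigma(j)\geq j$. This is the notion of \cite{Gerdes}, with the last inequality added. We call $H$ \emph{$A$-computable} if it is the restriction of a partial $A$-computable function.

Compositions of f-trees are f-trees, and f-trees preserve incompatibility. If $H$ fixes the strings of length at most $k$, then it preserves the first $k$ entries of every string. For $g\in[S]$ we put $H(g)=\bigcup_n H(g\res n)$.

\begin{lemma}\label{lem:ftree}
Let $S$ be a tree that is co-r.e.\ in $A$, and let $H$ be an $A$-computable f-tree on $S$. The following hold uniformly.
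\begin{enumerate}
\item\label{ftree:inv} The map $g\mapsto H(g)$ is injective on $[S]$, and both it and its inverse are given by $A$-computable functionals.
\item\label{ftree:image} Suppose $H$ is in fact an $A$-computable f-tree on all of $\strs$. Then the tree $H[S]=\{\rho:\exists\sigma\in S\ (\rho\subseteq H(\sigma))\}$ is co-r.e.\ in $A$, and its paths are exactly the $H(g)$ with $g\in[S]$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (\ref{ftree:inv}) only the inverse needs comment. Given $f=H(g)$ and $\sigma=g\res n$, we know that $g(n)\leq f(|H(\sigma)|)$. Discard a candidate $j$ when $\sigma\cat j$ is enumerated out of $S$, or when $H(\sigma\cat j)$ converges to a string not contained in $f$. Eventually only $g(n)$ remains.

For (\ref{ftree:image}), a shortest $\sigma$ with $\rho\subseteq H(\sigma)$ has length at most $|\rho|$ and entries at most $\max\rho$. So the quantifier defining $H[S]$ is bounded, and $H[S]$ is co-r.e.\ in $A$. Clearly $H(g)$ is a path if $g\in[S]$. Conversely, let $G$ be a path and suppose $H(\sigma)\subseteq G$. Any $\tau$ with $H(\tau)\supseteq G\res(|H(\sigma)|+1)$ extends $\sigma\cat j$, for the unique $j$ with $h_\sigma(j)=G(|H(\sigma)|)$. There are such $\tau\in S$ with $H(\tau)$ extending arbitrarily much of $G$. Hence $\sigma\cat j\in S$ and $H(\sigma\cat j)\subseteq G$. Starting from the empty string, this builds $g\in[S]$ with $H(g)=G$.
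\end{proof}

\subsection{Ordinal Notations}\label{ssec:ordinals}

Fix a notation for a limit ordinal $\alpha<\omega_1^{\mathrm{CK}}$, and identify the ordinals below $\alpha$ with the notations below it. Enumerate these effectively without repetition, and let $\#\beta\in\omega$ be the position of $\beta$ in the enumeration. The ordering, the successor function and the property of being a limit are all computable in terms of these positions.

Let $Z^{(\beta)}$ be the set whose column $0$ is $Z$, whose column $\#\delta+1$ is $(Z^{(\delta)})'$ for each $\delta<\beta$, and whose other columns are empty. Up to uniform Turing equivalence this is the usual iterated jump, and $Z^{(\beta+1)}\Teq(Z^{(\beta)})'$ uniformly. See \cite{Sacks90} for notations and for effective transfinite recursion.

For $\beta\leq\mu\leq\alpha$ define
\[
m(\beta,\mu)=\min\{\#\delta:\beta\leq\delta<\mu\},
\]
with $m(\beta,\beta)=\infty$. This function is computable, and it has three evident properties.
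\begin{enumerate}
\item[(M1)] $m(\beta,\mu)=\min\{m(\beta,\lambda),m(\lambda,\mu)\}$ whenever $\beta\leq\lambda\leq\mu$.
\item[(M2)] If $\lambda$ is a limit, then $m(\beta,\lambda)$ tends to infinity as $\beta<\lambda$ increases to $\lambda$.
\item[(M3)] $\zj{\beta}$ and $\zj{\mu}$ agree on all numbers less than $m(\beta,\mu)$.
\end{enumerate}

\subsection{Bounded Classes}

A function $b$ \emph{majorizes} a class $K\subseteq\baire$ if $g(n)\leq b(n)$ for all $g\in K$ and all $n$.

\begin{lemma}\label{lem:compact}
Let $K$ be a $\Pi^0_1(A)$ class majorized by an $A$-computable function.
\begin{enumerate}
\item\label{compact:image} If an $A$-computable functional $\Psi$ is total on $K$, then $\{\Psi(g):g\in K\}$ is majorized by an $A$-computable function.
\item\label{compact:isolated} Every isolated member of $K$ is computable in $A$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $K=[S]$, where $S$ has finite levels that $A$ can compute. By K\"onig's lemma, for each $x$ there is a level $n$ such that $\Psi(\sigma;x)$ converges within $n$ steps for every $\sigma$ on that level. Find one and take the largest value. Likewise, if $g$ is the only path extending $\rho$, then for each $x$ there is a level on which all extensions of $\rho$ have the same value at $x$. That value is $g(x)$.
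\end{proof}

\section{Minimal Singletons from Single Jumps}\label{sec:statements}

We pull a tree down one jump in two moves. The first applies a fixed f-tree, which does not depend on the tree being pulled down.

\begin{proposition}\label{prop:step}
Given $X\subseteq\omega$ and $k\in\omega$, there is an $X'$-computable f-tree $F$ on $\strs$ which fixes the strings of length at most $k$ and has the following properties.
\begin{enumerate}
\item\label{step:gen} \emph{(Genericity)} For every $g\in\baire$, the function $F(g)$ is $1$-generic over $X$, and $\{i:F(g)\text{ meets }W_i\}$ is uniformly computable from $g\oplus X'$.
\item\label{step:conv} \emph{(Convergence)} From $i$ and $\sigma$ with $|\sigma|\geq k$, the oracle $X''$ computes a number $t(\sigma,i)$ and a bit $\ell(\sigma,i)$ such that, for all $g\supseteq\sigma$ with $g(|\sigma|)\geq t(\sigma,i)$,
\[ F(g)\text{ meets }W_i\iff\ell(\sigma,i)=1. \]
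\item\label{step:split} \emph{(Splitting)} Suppose $|\sigma|>k$ and $\lfloor|\sigma|/2\rfloor=\langle e,n\rangle$. Then either $F(\sigma\cat0)$ and $F(\sigma\cat1)$ $e$-split, or no two extensions of $F(\sigma)$ $e$-split.
\item\label{step:gap} \emph{(Gaps)} Suppose $g$ and $g'$ branch at $\sigma$, where $|\sigma|\geq k$, and that $g'(|\sigma|)>\max\{g(|\sigma|),1\}$. Let $p=|F(\sigma)|$ and $d\leq|\sigma|$. If $\Phi_d(F(g)\oplus X;p)$ converges, then its value is less than $F(g')(p)$.
\end{enumerate}
All the procedures involved can be found from $k$ and do not depend on $X$.
\end{proposition}

Convergence is the heart of the matter. Suppose $F(g)\oplus X$ computes a set $Y\nTleq X''$. As the entry after $\sigma$ tends to infinity, the corresponding sets tend to a limit that is computable in $X''$. So $Y$ differs from this limit somewhere, and the place where it differs bounds $g(|\sigma|)$. In this way $Y\oplus X''$ computes a majorant of $g$. If $g$ is a $\Pi^0_1(X')$ singleton, then $Y\oplus X''$ therefore computes $g$ itself. Splitting is used only to deal with sets $Y\Tleq X''$, and Gaps only to deal with trees that have several paths.

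The second move is the insertion of witnesses, as in \cite{Simpson}.

\begin{lemma}\label{lem:witness}
Let $R$ be a tree that is co-r.e.\ in $X'$, and let $k\in\omega$. There are a partial $X$-computable function $\rho\mapsto\rho^*$, which is an f-tree whose domain includes $R$, and an $X$-computable tree $U$ such that:
\begin{enumerate}
\item $\rho^*$ is obtained from $\rho$ by inserting one new entry directly after $\rho(n)$, for each $n$ with $k\leq n<|\rho|$;
\item $U$ contains every $\rho^*$ and every string of length at most $k$;
\item $[U]=\{G^*:G\in[R]\}$.
\end{enumerate}
Indices for ${}^*$ and $U$ can be computed from $k$ and an index for $R$.
\end{lemma}

Both results are proved in Section \ref{sec:single}. Iterating them gives the main theorem.

\begin{theorem}[Gerdes]\label{thm:main}
Let $\alpha<\omega_1^{\mathrm{CK}}$ be a limit ordinal and let $T_\alpha\subseteq\strs$ be a tree computable in $\zj{\alpha}$. There are a computable tree $T$ and an f-tree $\Gamma\Tleq\zj{\alpha}$ that maps $[T_\alpha]$ homeomorphically onto $[T]$, such that every $f\in[T]$ satisfies the following.
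\begin{enumerate}
\item\label{main:jump} $f^{(\beta)}\Teq f\oplus\zj{\beta}$ for all $\beta\leq\alpha$.
\item\label{main:nontrivial} $f\nTleq\zj{\beta}$ for all $\beta<\alpha$.
\item\label{main:min} If $\beta<\alpha$ and $Y\Tleq f^{(\beta)}$, then $Y\Tleq\zj{\beta}$ or $f\Tleq Y\oplus\zj{\beta+2}$.
\end{enumerate}
Indices for $T$ and $\Gamma$ can be computed from a notation for $\alpha$ and an index for $T_\alpha$. The reductions in (\ref{main:jump}) are uniform in these data and in $\beta$, and do not depend on $f$.
\end{theorem}

\begin{corollary}\label{cor:singleton}
Some $\Pi^0_2$ singleton has minimal arithmetic degree.
\end{corollary}

\begin{proof}
Take $\alpha=\omega$ and a computable $T_\omega$ with exactly one path, so that $[T]=\{f\}$. By (\ref{main:nontrivial}), $f$ is not arithmetic. By (\ref{main:min}), every set arithmetic in $f$ is either arithmetic or arithmetically equivalent to $f$. The graph of $f$ is the only set satisfying the $\Pi^0_2$ condition of being the graph of a total function whose initial segments all lie in $T$.
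\end{proof}

\section{Iterating Along a Notation}

We first show that Proposition \ref{prop:step} and Lemma \ref{lem:witness} imply the theorem. For $\beta<\alpha$, let $F_\beta$ be the f-tree of Proposition \ref{prop:step} for $X=\zj{\beta}$ and $k=\#\beta$.

\begin{proposition}\label{prop:tower}
Given $\alpha$ and $T_\alpha$ as in Theorem \ref{thm:main}, we can effectively find trees $T_\beta$ for $\beta<\alpha$, uniformly co-r.e.\ in $\zj{\beta}$, and f-trees $H^\lambda_\gamma\colon T_\lambda\to T_\gamma$ for $\gamma\leq\lambda\leq\alpha$, uniformly computable in $\zj{\lambda}$, such that:
\begin{enumerate}
\item\label{tower:onto} $H^\lambda_\gamma$ maps $[T_\lambda]$ onto $[T_\gamma]$, and $H^\lambda_\gamma=H^\beta_\gamma\circ H^\lambda_\beta$ whenever $\gamma\leq\beta\leq\lambda$;
\item\label{tower:step} $H^{\beta+1}_\beta(\sigma)=F_\beta(\sigma)^{*_\beta}$, where $*_\beta$ is given by Lemma \ref{lem:witness} for $X=\zj{\beta}$, $k=\#\beta$ and $R=F_\beta[T_{\beta+1}]$;
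\item\label{tower:bottom} $[T_0]=[T]$ for a computable tree $T\supseteq T_0$, which can also be found effectively.
\end{enumerate}
\end{proposition}

\subsection{Deriving the Main Theorem}

Adding $2$ to every entry of a string is a computable f-tree. We may therefore assume that all entries of strings in $T_\alpha$ are at least $2$.\footnote{In \cite{Gerdes}, f-trees are by default required to branch at every non-terminal node of their domain. To get this for $\Gamma$, first adjoin to $T_\alpha$ all immediate successors of its nodes. This adds no paths.} Apply Proposition \ref{prop:tower} and put $\Gamma=H^\alpha_0$. By Lemma \ref{lem:ftree}, $\Gamma$ is a homeomorphism of $[T_\alpha]$ onto $[T]$.

For $f\in[T]$, let $f_\beta$ be the unique path of $T_\beta$ with $H^\beta_0(f_\beta)=f$. For $\beta<\alpha$ put $\hat f_\beta=F_\beta(f_{\beta+1})$, so that $f_\beta=(\hat f_\beta)^{*_\beta}$. By Lemma \ref{lem:ftree}, and because inserted entries can simply be deleted,
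\begin{equation}\label{eq:equiv}
f\oplus\zj{\beta}\Teq f_\beta\oplus\zj{\beta}\Teq\hat f_\beta\oplus\zj{\beta}
\end{equation}
uniformly in $f$ and $\beta<\alpha$.

\begin{lemma}\label{lem:jump}
Claims (\ref{main:jump}) and (\ref{main:nontrivial}) of Theorem \ref{thm:main} hold, the first of them uniformly.
\end{lemma}

\begin{proof}
By \eqref{eq:equiv} and Genericity, uniformly in $f$ and $\delta<\alpha$,
\[
(f\oplus\zj{\delta})'\Teq(\hat f_\delta\oplus\zj{\delta})'\Tleq f_{\delta+1}\oplus\zj{\delta+1}\Teq f\oplus\zj{\delta+1}.
\]
The nonempty columns of $f^{(\beta)}$ are $f$ and the sets $(f^{(\delta)})'$ for $\delta<\beta$. Effective transfinite recursion therefore gives $f^{(\beta)}\Tleq f\oplus\zj{\beta}$ uniformly for all $\beta\leq\alpha$. The reverse reduction holds for every $f$. For $\beta<\alpha$ the function $\hat f_\beta$ is $1$-generic over $\zj{\beta}$, so \eqref{eq:equiv} gives $f\nTleq\zj{\beta}$.
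\end{proof}

The trees of \cite{HG} also have the next property. Here it comes from playing Splitting at one level against Genericity at the level above.

\begin{lemma}\label{lem:meet}
Let $f\in[T]$ and $\beta<\alpha$. If $Y\Tleq f\oplus\zj{\beta}$ and $Y\Tleq\zj{\beta+1}$, then $Y\Tleq\zj{\beta}$.
\end{lemma}

\begin{proof}
Write $X=\zj{\beta}$ and $F=F_\beta$, and let ${}^*$ stand for $*_{\beta+1}$. Put $G=\hat f_{\beta+1}$. Then $G$ is $1$-generic over $\zj{\beta+1}$ and $F(G^*)=\hat f_\beta$. By \eqref{eq:equiv}, $Y=\Phi_e(\hat f_\beta\oplus X)$ for some $e$.

Let $V$ consist of all extensions of strings $\rho\cat a$ such that $\rho^*$ is defined and
\[
\Phi_e(F(\rho^*\cat a)\oplus X;x)\conv\neq Y(x)\quad\text{for some }x.
\]
This set is r.e.\ in $\zj{\beta+1}$. If $\rho\cat a\subseteq G$ then $\rho^*\cat a\subseteq G^*$, so $G$ does not meet $V$. By genericity, every sufficiently long $\rho\subseteq G$ has no extension in $V$.

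As $\rho$ runs along $G$, the length of $\rho^*$ takes all large values of one parity. So we can choose $\rho\subseteq G$ with no extension in $V$ such that $\sigma=\rho^*$ satisfies $|\sigma|>\#\beta$ and $\lfloor|\sigma|/2\rfloor=\langle e,n\rangle$ for some $n$. Since $\rho\cat0,\rho\cat1\notin V$, the strings $F(\sigma\cat0)$ and $F(\sigma\cat1)$ do not $e$-split. By Splitting, no two extensions of $F(\sigma)$ do. As $F(\sigma)\subseteq\hat f_\beta$, we can compute $Y(x)$ from $X$ by searching for any $\tau\supseteq F(\sigma)$ with $\Phi_e(\tau\oplus X;x)\conv$.
\end{proof}

\begin{lemma}\label{lem:fibre}
Let $f\in[T]$ and $\beta<\alpha$. If $Y\Tleq f\oplus\zj{\beta}$ and $Y\nTleq\zj{\beta+2}$, then $f\Tleq Y\oplus\zj{\beta+2}$.
\end{lemma}

\begin{proof}
Write $X=\zj{\beta}$, $k=\#\beta$, $\gamma=\beta+2$ and $A=Y\oplus\zj{\gamma}$. By \eqref{eq:equiv} there is a computable function $i$ such that, if we set
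\[
Y_g=\{x:F_\beta(g)\text{ meets }W_{i(x)}\}\qquad(g\in\baire),
\]
then $Y=Y_{f_{\beta+1}}$. By Genericity, $Y_g$ is uniformly computable from $g\oplus X'$. Hence
\[
K=\{g\in[T_{\beta+1}]: g\supseteq f_{\beta+1}\res k\text{ and }Y_g=Y\}
\]
is a $\Pi^0_1(A)$ class containing $f_{\beta+1}$.

\emph{$K$ has an $A$-computable majorant.} Given $\sigma$ with $|\sigma|\geq k$, consider the function $x\mapsto\ell(\sigma,i(x))$ from Convergence. It is computable in $X''$, and $Y$ is not. So $A$ can find an $x$ with $Y(x)\neq\ell(\sigma,i(x))$. Every $g\in K$ extending $\sigma$ then has $g(|\sigma|)<t(\sigma,i(x))$. Starting from $f_{\beta+1}\res k$, the oracle $A$ thus computes, for each $n$, a finite set of strings containing $g\res n$ for all $g\in K$.

\emph{$f_{\beta+1}$ is isolated in $K$.} Let $L=\{u\in[T]:u_{\beta+1}\in K\}$. With oracle $\zj{\gamma}$ we can pass uniformly between $u_{\beta+1}$ and $\hat u_\gamma$, in both directions. By Lemma \ref{lem:compact}(\ref{compact:image}), some $b\Tleq A$ majorizes $\{\hat u_\gamma:u\in L\}$. Moreover, for $u\in L$, from $\hat u_\gamma\oplus\zj{\gamma}$ we can compute $u_{\beta+1}$, then $Y_{u_{\beta+1}}=Y$, and then $b$. So there is a single index $d$ with
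\[
\Phi_d(\hat u_\gamma\oplus\zj{\gamma})=b\qquad\text{for all }u\in L.
\]
Put $n=\max\{d,\#\gamma\}$. Suppose that $u,v\in L$ and that $u_{\gamma+1}$ and $v_{\gamma+1}$ branch at some $\sigma$ with $|\sigma|\geq n$, say with $u_{\gamma+1}(|\sigma|)<v_{\gamma+1}(|\sigma|)$. These two paths are images of paths of $T_\alpha$ under the f-tree $H^\alpha_{\gamma+1}$. Entries in $T_\alpha$ are at least $2$, and f-trees do not decrease the entries at which paths branch, so $v_{\gamma+1}(|\sigma|)\geq2$. Apply Gaps to $F_\gamma$, with $p=|F_\gamma(\sigma)|$. This gives
\[
b(p)=\Phi_d(\hat u_\gamma\oplus\zj{\gamma};p)<\hat v_\gamma(p),
\]
contrary to the choice of $b$. Hence $f_{\beta+1}$ is the only member of $K$ that extends $H^{\gamma+1}_{\beta+1}(f_{\gamma+1}\res n)$.

Lemma \ref{lem:compact}(\ref{compact:isolated}) now gives $f_{\beta+1}\Tleq A$, and so $f=H^{\beta+1}_0(f_{\beta+1})\Tleq A$.
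\end{proof}

This reduction is found effectively from $\beta$, an index for $Y\Tleq f\oplus\zj{\beta}$, and the two finite strings $f_{\beta+1}\res k$ and $f_{\gamma+1}\res n$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Only claim (\ref{main:min}) remains. Let $Y\Tleq f^{(\beta)}\Teq f\oplus\zj{\beta}$. If $Y\nTleq\zj{\beta+2}$, apply Lemma \ref{lem:fibre}. Otherwise, Lemma \ref{lem:meet} at $\beta+1$ gives $Y\Tleq\zj{\beta+1}$, and the same lemma at $\beta$ gives $Y\Tleq\zj{\beta}$.
\end{proof}

\subsection{Building the Trees}

We now prove Proposition \ref{prop:tower}. As in Harrington's method, each step leaves short strings alone, and the circularity is resolved by the recursion theorem. Since step $\beta$ fixes the strings of length at most $\#\beta$, only finitely many steps can move a given string.

Any number $c$ describes a sequence of trees $T_\beta$, for $\beta<\alpha$, uniformly co-r.e.\ in $\zj{\beta}$. Namely, $\sigma\in T_\beta$ if there is no $\tau\subseteq\sigma$ with $\langle\#\beta,\tau\rangle$ in the $c$-th set r.e.\ in $\zj{\beta}$. By Lemma \ref{lem:ftree}(\ref{ftree:image}), we may apply Lemma \ref{lem:witness} to $X=\zj{\beta}$, $k=\#\beta$ and $R=F_\beta[T_{\beta+1}]$. Call the results $*_\beta$ and $U_\beta$, and put $H_\beta(\sigma)=F_\beta(\sigma)^{*_\beta}$. Whatever $c$ is, the following hold.
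\begin{itemize}
\item $H_\beta$ is a $\zj{\beta+1}$-computable f-tree from $T_{\beta+1}$ into $U_\beta$, and it maps $[T_{\beta+1}]$ onto $[U_\beta]$.
\item $H_\beta$ fixes the strings of length at most $\#\beta$, and $U_\beta$ contains all such strings.
\end{itemize}
Put $U_\alpha=T_\alpha$. From $c$ and $\mu\leq\alpha$ we can compute a procedure that decides $U_\mu$ with oracle $\zj{\mu}$.

For $\beta\leq\mu\leq\alpha$, say that \emph{$\mu$ removes $\tau$ at $\beta$} if this procedure finds that $\tau\notin U_\mu$, and both $|\tau|$ and the use of the computation are at most $m(\beta,\mu)$. By (M3) it makes no difference if the procedure is run with oracle $\zj{\beta}$ instead. So the strings removed at $\beta$ are uniformly r.e.\ in $\zj{\beta}$, with an index computable from $c$. By the recursion theorem we can effectively choose $c$ so that, for all $\beta<\alpha$,
\begin{equation}\label{eq:fixed}
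T_\beta=\{\sigma:\text{no }\tau\subseteq\sigma\text{ is removed at }\beta\text{ by any }\mu\}.
\end{equation}
This equation holds trivially for $\beta=\alpha$ as well. Taking $\mu=\beta$ shows that $T_\beta\subseteq U_\beta$. By (M1), if $\mu$ removes $\tau$ at $\beta$, then it removes $\tau$ at every $\lambda$ with $\beta\leq\lambda\leq\mu$.

\begin{lemma}\label{lem:levels}
The trees given by \eqref{eq:fixed} have the following properties.
\begin{enumerate}
\item\label{levels:succ} $H_\beta$ maps $T_{\beta+1}$ into $T_\beta$, and it maps $[T_{\beta+1}]$ onto $[T_\beta]=[U_\beta]$.
\item\label{levels:down} If $\beta\leq\lambda$, $\sigma\in T_\lambda$ and $|\sigma|\leq m(\beta,\lambda)$, then $\sigma\in T_\beta$.
\item\label{levels:up} If $\lambda$ is a limit and $\sigma\notin T_\lambda$, then $\sigma\notin T_\beta$ for all sufficiently large $\beta<\lambda$.
\end{enumerate}
\end{lemma}

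\begin{proof}
For (\ref{levels:succ}), suppose that $\sigma\in T_{\beta+1}$ and that $\mu$ removes some $\tau\subseteq H_\beta(\sigma)$ at $\beta$. Since $H_\beta(\sigma)\in U_\beta$, we have $\mu>\beta$. Thus $|\tau|\leq\#\beta$, and so $\tau\subseteq\sigma$. But $\mu$ also removes $\tau$ at $\beta+1$, a contradiction. So $H_\beta$ maps $T_{\beta+1}$ into $T_\beta$. The image $[U_\beta]$ of $[T_{\beta+1}]$ is therefore contained in $[T_\beta]$, and $[T_\beta]\subseteq[U_\beta]$.

For (\ref{levels:down}), suppose $\mu$ removes some $\tau\subseteq\sigma$ at $\beta$. If $\mu\geq\lambda$, then it removes $\tau$ at $\lambda$, contradicting $\sigma\in T_\lambda$. If $\mu<\lambda$, then $|\tau|\leq m(\beta,\lambda)\leq\#\mu$. So $\tau\in U_\mu$, which is again a contradiction.

For (\ref{levels:up}), some $\mu\geq\lambda$ removes some $\tau\subseteq\sigma$ at $\lambda$. By (M2), for all large $\beta<\lambda$ the number $m(\beta,\lambda)$ exceeds both $|\tau|$ and the use of the computation. By (M1), $\mu$ removes $\tau$ at these $\beta$ too.
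\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:tower}]
Let $T=U_0$, which gives (\ref{tower:bottom}). We define $H^\lambda_\gamma$ by effective transfinite recursion on $\lambda$. At the same time we check that it is an f-tree from $T_\lambda$ into $T_\gamma$, that it satisfies (\ref{tower:onto}), and that it fixes the strings of length at most $m(\gamma,\lambda)$.

Let $H^\gamma_\gamma$ be the identity and let $H^{\lambda+1}_\gamma=H^\lambda_\gamma\circ H_\lambda$. This gives (\ref{tower:step}), and the inductive claims follow from Lemma \ref{lem:levels}(\ref{levels:succ}) and (M1).

Now let $\lambda>\gamma$ be a limit and let $\sigma\in T_\lambda$. By (M2) we can find $\delta$ with $\gamma\leq\delta<\lambda$ and $m(\delta,\lambda)\geq|\sigma|$. Then $\sigma\in T_\delta$ by Lemma \ref{lem:levels}(\ref{levels:down}), and we set
\[
H^\lambda_\gamma(\sigma)=H^\delta_\gamma(\sigma).
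\]
The value does not depend on $\delta$. Indeed, if $\delta<\delta'<\lambda$ then $H^{\delta'}_\delta$ fixes $\sigma$, so $H^{\delta'}_\gamma(\sigma)=H^\delta_\gamma(\sigma)$. One large $\delta$ serves for all strings up to any given length. Hence $H^\lambda_\gamma$ is an f-tree into $T_\gamma$, and it inherits the composition law from the maps $H^\delta_\gamma$. If $|\sigma|\leq m(\gamma,\lambda)$ we may take $\delta=\gamma$, so $\sigma$ is fixed.

It remains to show that $H^\lambda_\gamma$ is onto $[T_\gamma]$. Let $g\in[T_\gamma]$. For $\gamma\leq\delta<\lambda$, induction gives a unique $g_\delta\in[T_\delta]$ with $H^\delta_\gamma(g_\delta)=g$. By uniqueness, $g_\delta=H^{\delta'}_\delta(g_{\delta'})$ for $\delta\leq\delta'<\lambda$. So $g_\delta\res n$ has the same value $\sigma_n$ for all $\delta$ with $m(\delta,\lambda)\geq n$. Then $\sigma_n\in T_\lambda$ by Lemma \ref{lem:levels}(\ref{levels:up}), and $H^\lambda_\gamma(\sigma_n)=H^\delta_\gamma(\sigma_n)\subseteq g$ for these $\delta$. Thus $\bigcup_n\sigma_n$ is a path of $T_\lambda$ whose image is $g$.
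\end{proof}

\section{Convergence and Single Jump Inversion}\label{sec:single}

Finally, we prove Proposition \ref{prop:step} and Lemma \ref{lem:witness}. Fix $X$ and $k$.

\subsection{States}

The \emph{$n$-state} of a string $\rho$ is the binary string of length $n$ whose $i$-th bit is $1$ exactly when $\rho\in W_i$. States are ordered lexicographically.

\begin{lemma}\label{lem:state}
Let $C$ be a nonempty computable set of strings that is closed under extension. From $n$ and an index for $C$, the oracle $X'$ can find a $\rho\in C$ whose $n$-state is the greatest that occurs in $C$. Any such $\rho$ decides $W_i$ for every $i<n$.
\end{lemma}

\begin{proof}
For each $D\subseteq\{0,\dots,n-1\}$, ask $X'$ whether $C\cap\bigcap_{i\in D}W_i$ is nonempty. Take the lexicographically greatest $D$ with a positive answer, and search for a member $\rho$ of the intersection. Its $n$-state is the greatest in $C$. An extension of $\rho$ lies in $C$ and in every $W_i$ that contains $\rho$, so by maximality it has the same $n$-state.
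\end{proof}

\subsection{Construction}

We define $F$ by recursion with oracle $X'$. For $|\sigma|\geq k$ we also define strings $\tau^\sigma_0$ and $\tau^\sigma_1$ that branch at $F(\sigma)$, with $\tau^\sigma_0$ to the left of $\tau^\sigma_1$. Begin with $F(\sigma)=\sigma$ for $|\sigma|\leq k$, and $\tau^\sigma_j=\sigma\cat j$ for $|\sigma|=k$ and $j<2$.

Suppose that $F(\sigma)$, $\tau^\sigma_0$ and $\tau^\sigma_1$ are defined, and let $p=|F(\sigma)|$. Compute $N\geq|\sigma|$ so large that each of the sets
\[
\{\rho:\Phi_d(\rho\oplus X;p)\conv\},\qquad d\leq|\sigma|,
\]
occurs among the $W_i$ with $i<N$. Let $\lfloor(|\sigma|+1)/2\rfloor=\langle e,n\rangle$. For $j=0,1,2,\dots$ in turn, do the following.
\begin{enumerate}
\item If $j<2$, let $C_j$ be the set of extensions of $\tau^\sigma_j$. If $j\geq2$, let $a_j$ be the least number that exceeds $\rho_{j'}(p)$ and every convergent value $\Phi_d(\rho_{j'}\oplus X;p)$, for all $j'<j$ and $d\leq|\sigma|$. In that case let $C_j$ be the set of strings extending $F(\sigma)\cat a$ for some $a\geq a_j$.
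\item Find $\rho_j\in C_j$ with the greatest $(N+j)$-state in $C_j$.
\item If two extensions of $\rho_j$ $e$-split, find such a pair. Otherwise use the pair $\rho_j\cat0$, $\rho_j\cat1$. Call the left member $\tau^{\sigma\cat j}_0$ and the right member $\tau^{\sigma\cat j}_1$, and let $F(\sigma\cat j)$ be the string at which they branch.
\end{enumerate}

\subsection{Verification}

\begin{proof}[Proof of Proposition \ref{prop:step}]
We keep the notation of the construction at $\sigma$. We have $F(\sigma\cat j)\supseteq\rho_j\supseteq F(\sigma)\cat\rho_j(p)$, and $\rho_j(p)$ is strictly increasing in $j\in\omega$. So $F$ is an f-tree, and it is uniformly computable in $X'$.

\emph{Genericity.} Given $g$ and $i$, take $\sigma\cat j\subseteq g$ with $|\sigma|>\max\{k,i\}$. Then $\rho_j\subseteq F(g)$ decides $W_i$ by Lemma \ref{lem:state}. The oracle $g\oplus X'$ can find $\rho_j$ and test whether it lies in $W_i$.

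\emph{Convergence.} Fix $\sigma$ and $i$, and consider $j\geq i+2$. Since states are ordered lexicographically, the $(i+1)$-state of $\rho_j$ is the greatest $(i+1)$-state in $C_j$. But $C_2\supseteq C_3\supseteq\cdots$, so these states are non-increasing in $j$, and hence eventually constant. They form an $X'$-computable sequence, so $X''$ can find a point $t(\sigma,i)\geq i+2$ from which it is constant. Let $\ell(\sigma,i)$ be the last bit of the limiting state. For $j\geq t(\sigma,i)$ the string $\rho_j$ decides $W_i$, and it lies in $W_i$ exactly when $\ell(\sigma,i)=1$.

\emph{Splitting.} Let $|\sigma|>k$, and consider the instance of step (3) that defined $F(\sigma)$. It used the $e$ with $\lfloor|\sigma|/2\rfloor=\langle e,n\rangle$. If it found an $e$-splitting pair, then $F(\sigma\cat0)\supseteq\tau^\sigma_0$ and $F(\sigma\cat1)\supseteq\tau^\sigma_1$ $e$-split. If it did not, then no two extensions of $F(\sigma)$ $e$-split.

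\emph{Gaps.} Let $j'=g(|\sigma|)$ and $j=g'(|\sigma|)$, so that $j>j'$ and $j\geq2$. By the choice of $N$, the string $\rho_{j'}\subseteq F(g)$ decides $\{\rho:\Phi_d(\rho\oplus X;p)\conv\}$. So if $\Phi_d(F(g)\oplus X;p)$ converges, it equals $\Phi_d(\rho_{j'}\oplus X;p)$. This is less than $a_j$, and $a_j\leq\rho_j(p)=F(g')(p)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:witness}]
The tree $R$ is $\Pi^0_2(X)$. So we can effectively find an $X$-computable relation $P$ such that $\rho\in R$ if and only if $\forall n\,\exists y\,P(\rho,n,y)$. Let $s(\rho)$ be the least $s$, if there is one, such that
\[
\forall\rho'\subseteq\rho\ \ \forall n\leq|\rho|\ \ \exists y\leq s\ \ P(\rho',n,y).
\]
The graph of $s$ is $X$-computable, and its domain is a tree that includes $R$. Moreover, $G\in[R]$ if and only if $s(G\res n)$ is defined for all $n>k$.

Put $\rho^*=\rho$ for $|\rho|\leq k$, and $(\rho\cat a)^*=\rho^*\cat a\cat s(\rho\cat a)$ for $|\rho|\geq k$. Let $U$ be the set of strings all of whose initial segments of lengths $k+2,k+4,\dots$ have the form $\rho^*$. We can decide this using $X$, by deleting the inserted entries and checking them against the graph of $s$. The paths of $U$ are the $G^*$ for which $s(G\res n)$ is defined for all $n>k$, that is, for which $G\in[R]$. The remaining claims are immediate from the definitions.
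\end{proof}

\end{document}
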